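\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Ubar}{\overline{\mathcal{U}}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uR}{\underline{R}}
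\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}

\title{A direct approach to the extremal process of the\\
branching random walk and its genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mallein~\cite{Mal16} showed that the extremal process of a branching random walk,
with each particle marked by its place in the tree, converges to a decorated
Poisson point process directed by the critical measure. He deduced this from
Madaule's theorem on the unmarked process, which in turn rests on A\"id\'ekon's
theorem on the minimum. We give a short proof of the marked convergence, under
the same assumptions, that uses neither of these theorems. It is a first moment
computation along a spine read backward in time, and it constructs the law of the
decoration on the way.
\end{abstract}

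\section{Introduction}

In a branching random walk on $\R$, the particles of each generation independently
have children, possibly infinitely many, whose displacements from their parent
form a point process with a fixed law. We write $|u|$ for the generation of a
particle $u$, $V(u)$ for its position and $u_i$ for its ancestor in generation
$i$. The initial particle sits at $x$ under $\P_x$, and $\P=\P_0$.

Throughout the article the process is supercritical and in the boundary case,
\begin{equation}
  \label{eqn:boundary}
  \E\Big(\sum_{|u|=1}1\Big)>1,\qquad \E\Big(\sum_{|u|=1}e^{-V(u)}\Big)=1,\qquad
  \E\Big(\sum_{|u|=1}V(u)e^{-V(u)}\Big)=0.
\end{equation}
It is non-lattice, meaning that no set $a+b\Z$ almost surely contains the whole
first generation, and it satisfies
\begin{gather}
  \sigma^2:=\E\Big(\sum_{|u|=1}V(u)^2e^{-V(u)}\Big)\in(0,\infty),\label{eqn:variance}\\
  \E\Big(\sum_{|u|=1}e^{-V(u)}\,\Big(\log_+\sum_{|v|=1}(1+V(v)_+)e^{-V(v)}\Big)^2\Big)<\infty.
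  \label{eqn:integrability}
\end{gather}
Let $\calS$ be the survival event, and set
\[
  M_n=\min_{|u|=n}V(u),\qquad W_n=\sum_{|u|=n}e^{-V(u)},\qquad Z_n=\sum_{|u|=n}V(u)e^{-V(u)}.
\]
The limiting objects are defined by means of the following result.

\begin{fact}[\cite{Lyo97}, \cite{BK04}, {\cite[Appendix A]{Aid13}}]
\label{fct:martingales}
Almost surely, the martingale $W_n$ tends to $0$, so that $M_n\to\infty$, and $Z_n$
has a finite limit $Z_\infty$, which is positive on $\calS$.
\end{fact}

Let $\calN$ be the set of point measures on $\R$ that are finite on every
half-line $(-\infty,t]$. For $\rho\in\calN$, we denote by $\rho(f)$ the integral of
$f$, by $\theta_y\rho$ the measure obtained by adding $y$ to each atom, and by
$\min\rho$ the smallest atom ($+\infty$ if there is none). With
$m_n=\frac32\log n$, the extremal process and its marked version are
\[
  \gamma_n=\sum_{|u|=n}\delta_{V(u)-m_n}\qquad\text{and}\qquad
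  \mu_n=\sum_{|u|=n}\delta_{(u,V(u)-m_n)}.
\]

A\"id\'ekon~\cite{Aid13} established the convergence in law of $M_n-m_n$,
Madaule~\cite{Mad17} that of $\gamma_n$, and Mallein~\cite[Theorem~3.1]{Mal16} that
of $\mu_n$. The last step is short, since the difficulty is contained in Madaule's
theorem. The complete argument goes through the tail of the minimum of a killed
branching random walk, the tail of $M_n$, the joint tails of the partition
functions $\sum e^{-\beta V(u)}$ for $\beta>1$, and finally the characterization of
superposable point processes~\cite{Mai13}, which provides the decoration without
describing it. For the minimum alone, Bramson, Ding and Zeitouni~\cite{BDZ16} found
a shorter proof by a second moment method, under stronger hypotheses. Chataignier
and Luo~\cite{CL26} recently adapted that method to the present assumptions.

In this article we prove the convergence of $\mu_n$ directly, without these
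intermediate results and without any second moment computation. Apart from
Fact~\ref{fct:martingales} and the spinal decomposition, we only rely on estimates
for one-dimensional random walks. Seen from the tip of a spine, the $n$th
generation is a partial sum of a series of point measures whose terms do not depend
on $n$. When the backward spine is conditioned to stay above a level, this series
is locally finite, and its sum gives the decoration. A single estimate,
Lemma~\ref{lem:series}, yields this local finiteness, the removal of distant
relatives at both ends of the spine, and the non-degeneracy of the limit.

Several ideas are borrowed. From~\cite{Aid13} come the reduction to a tail
estimate, the choice of a minimal particle as the spine, the plan of keeping only
its close relatives, and the two-level barrier; Lemma~\ref{lem:barrier} is
essentially Lemma~3.3 of that article, with a condensed proof. Tail estimates for
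Laplace transforms are used in~\cite{Mad17}, and the treatment of the marks by
cutting the tree at a fixed generation is that of~\cite{Mal16}. Backward spines
describe decorations of the branching Brownian motion in~\cite{ABBS13,CHL17,BBCM18}.
Luo~\cite{Luo24} used the same series of point measures for branching random walks
in the large deviations regime, where the spine needs no conditioning. Finally,
Lemma~\ref{lem:series} follows Boutaud and Maillard~\cite{BM19}, who replaced
peeling lemmas by Green function bounds in their proof of the Seneta--Heyde norming.

\paragraph*{Outline.}
Section~\ref{sec:objects} introduces the critical measure and the backward spine.
In Section~\ref{sec:cv} we state the theorem and derive it from a tail estimate,
which is proved in Section~\ref{sec:tail}. The appendix contains the proofs of three
standard random walk bounds.

\section{The critical measure and the backward spine}
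\label{sec:objects}

In this section we build the two ingredients of the limit of $\mu_n$. The letter
$C$ stands for constants that depend only on the reproduction law, and $C_L$ for
constants that may also depend on a parameter $L$.

\subsection{The critical measure}

Particles are labelled by finite sequences of positive integers, in the Ulam--Harris
way. Let $\Ubar$ be the set of finite or infinite such sequences. The map
$u\mapsto\{u(1),u(1)+u(2),\ldots\}$ identifies $\Ubar$ with the Cantor space
$\{0,1\}^\N$, and this gives the compact topology used in~\cite{Mal16}. For a finite
sequence $v$, the set $B(v)$ of sequences beginning with $v$ is open and closed.
These sets separate points, and any two are nested or disjoint. By the
Stone--Weierstrass theorem, their indicators span a dense subspace of $C(\Ubar)$.

Set $\nu_k=\sum_{|u|=k}V(u)e^{-V(u)}\delta_u$. By Fact~\ref{fct:martingales}, almost
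surely $\nu_k$ is non-negative for large $k$, and
$\nu_k(B(v))\to e^{-V(v)}Z^v_\infty$ for every particle $v$, where $Z_\infty^v$ is the
copy of $Z_\infty$ attached to the subtree of $v$. Therefore
\begin{equation}
  \label{eqn:critical}
  \lim_{k\to\infty}\nu_k=\nu\quad\text{weakly, a.s.,}
\end{equation}
where $\nu(B(v))=e^{-V(v)}Z_\infty^v$ if $v$ is a particle, and $\nu(B(v))=0$
otherwise. This is the critical measure. Its total mass is $Z_\infty$.

\subsection{The associated random walk}

We define a random pair $(\Delta,\Xi)\in\R\times\calN$, which represents one step of
the spine together with its siblings, by
\[
  \E\,g(\Delta,\Xi)=\E\Big(\sum_{|u|=1}e^{-V(u)}
  g\Big(V(u),\sum_{|v|=1,\,v\neq u}\delta_{V(v)}\Big)\Big).
\]
Then $\Delta$ is centred and non-lattice, with variance $\sigma^2$. By
\eqref{eqn:variance} and \eqref{eqn:integrability},
\begin{equation}
  \label{eqn:zeta}
  \zeta:=|\Delta|+\log_+\int(1+z_+)e^{-z}\,\Xi(dz)\quad\text{satisfies}\quad\E(\zeta^2)<\infty.
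\end{equation}

Under $\P_x$, let $(S_k)$ be a random walk started at $x$ with steps distributed as
$\Delta$. For any walk we write $\uS_k=\min_{0\leq i\leq k}S_i$. Let $h$ be the
renewal function of the strict descending ladder heights of $S$, normalized so that
$h(x)\sim x$ at infinity. It is non-decreasing and comparable to $1+x$ on $\R_+$.
Let $\hat h$ be the corresponding function for $-S$. We quote two results.

\begin{fact}[\cite{Koz76}; see {\cite[Section 2.2]{BM19}}]
\label{fct:harmonic}
For $x\geq0$, the process $h(S_k)\ind{\uS_k\geq0}$ is a $\P_x$-martingale, and
$\P_x(\uS_k\geq0)\leq C(1+x)(1+k)^{-1/2}$.
\end{fact}

\begin{fact}[{\cite[Proposition 2.8]{Pai18}}; {\cite[Lemma 2.3]{Aid13}} for $x=0$]
\label{fct:local}
Let $x\geq0$, $0\leq a<b$, $0\leq r_n=o(\sqrt n)$ and $n/3\leq p_n\leq2n/3$. With
$\kappa=\sigma^{-3}\sqrt{2/\pi}$,
\[
  \lim_{n\to\infty}n^{3/2}\,\P_x\Big(\uS_n\geq0,\ \min_{p_n\leq i\leq n}S_i\geq r_n,\
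  S_n-r_n\in[a,b)\Big)=\kappa h(x)\int_a^b\hat h(t)\,dt.
\]
\end{fact}

This local limit theorem is often stated for $p_n=\lfloor\lambda n\rfloor$. The above
form follows, as the event is monotone in $p_n$ and the limit does not involve
$\lambda$.

We also use the following bounds, proved in Lemma~\ref{lem:walk}. For $x,y\geq0$,
$z\in\R$ and $0\leq j\leq k$,
\begin{align}
  \P_x\Big(\uS_k\geq0,\ \min_{k-j\leq i\leq k}S_i\geq S_k-y,\ S_k\in[z,z+1]\Big)
  &\leq\frac{C(1+x)(1+y)}{(1+k)\sqrt{1+j}},\label{eqn:twoEnds}\\
  \P_x\big(\uS_k\geq0,\ S_k\in[z,z+1]\big)&\leq\frac{C(1+x)(1+z_+)}{(1+k)^{3/2}},\label{eqn:ballot}\\
  \sum_{i\geq0}\P_x\big(\uS_i\geq0,\ S_i\in[z,z+1]\big)&\leq C(1+\min(x,z_+)).\label{eqn:green}
\end{align}
All these statements apply to $-S$ as well, with $h$ and $\hat h$ exchanged.

\subsection{The branching random walk seen from a particle}

Let $(\Delta_j,\Xi_j,\Gamma_j)$, $j\geq1$, be independent triples built as follows.
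The pair $(\Delta_j,\Xi_j)$ is a copy of $(\Delta,\Xi)$, and we call $\zeta_j$ the
corresponding copy of $\zeta$. Given this pair, we start independent branching random
walks from the atoms of $\Xi_j$, and $\Gamma_j$ is the point measure of all their
particles after $j-1$ generations. Thus
\begin{equation}
  \label{eqn:meanGamma}
  \E\Big(\int e^{-y}\,\Gamma_j(dy)\,\Big|\,\Delta_j,\Xi_j\Big)
  =\int e^{-z}\,\Xi_j(dz)\leq e^{\zeta_j-|\Delta_j|},
\end{equation}
and in particular $\Gamma_j\in\calN$. We set $R_0=0$ and
\[
  R_j=-(\Delta_1+\dots+\Delta_j),\qquad
  \calE_k=\delta_0+\sum_{j=1}^k\theta_{R_j}\Gamma_j,\qquad
  \calE=\delta_0+\sum_{j=1}^\infty\theta_{R_j}\Gamma_j.
\]

For $|u|=n$, let $\rho_u=\sum_{|v|=n}\delta_{V(v)-V(u)}$. The spinal decomposition
of Lyons~\cite{Lyo97}, with the steps numbered from the tip, states that for
measurable $\Phi\geq0$,
\begin{equation}
  \label{eqn:spine}
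  \E_x\Big(\sum_{|u|=n}\Phi\big((V(u_i))_{i\leq n},\rho_u\big)\Big)
  =\E\Big(e^{S_n-x}\,\Phi\big((S_i)_{i\leq n},\calE_n\big)\Big),
\end{equation}
where the walk is realized as $S_i=x+\Delta_n+\dots+\Delta_{n-i+1}$, so that
$S_{n-j}=S_n+R_j$. It is checked by induction on $n$, conditioning on the first
generation. The measure $\Gamma_j$ accounts for the particles whose last common
ancestor with $u$ is $u_{n-j}$. The next lemma is what controls these relatives.

\begin{lemma}
\label{lem:series}
For $x\geq0$, let $(T_i)$ be the walk $(x+R_i)$ or the walk $(x-R_i)$, and set
accordingly
\[
  \eta_\pm(x)=\sum_{i\geq1}\E\Big((1+T_i)\min\big(1,e^{\zeta_i-T_{i-1}/2}\big);\
  \underline T_i\geq0\Big).
\]
Then $\eta_\pm(x)$ is finite, and $\eta_\pm(x)=o(x)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
We have $T_i\leq T_{i-1}+\zeta_i$, and $\zeta_i$ is independent of
$(T_0,\ldots,T_{i-1})$. Splitting according to the integer part $\ell$ of $T_{i-1}$
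and using \eqref{eqn:green}, we get
\[
  \eta_\pm(x)\leq C\sum_{\ell\geq0}(1+\min(x,\ell))\,a_\ell,\quad\text{where}\quad
  a_\ell=\E\big((1+\ell+\zeta)\min(1,e^{\zeta-\ell/2})\big).
\]
Separating $\ell\leq2\zeta$ from $\ell>2\zeta$ gives
$\sum_\ell a_\ell\leq C\,\E((1+\zeta)^2)<\infty$. This proves the first claim, and the
second follows by dominated convergence.
\end{proof}

We now condition the backward spine to stay above $-L$, for a real $L\geq0$. Let
$\calG_k$ be generated by the first $k$ triples. By Fact~\ref{fct:harmonic} and
Kolmogorov's theorem, there is a measure $\Q_L$ of mass $\hat h(L)$ on the space of
sequences of triples such that
\[
  \Q_L(A)=\E\big(\hat h(L+R_k);\ A,\ \uR_k\geq-L\big)\quad\text{for all }k\geq0,\ A\in\calG_k.
\]
These densities increase with $L$, hence so does $\Q_L$, and
$\Q=\lim_{L\to\infty}\Q_L$ is a measure. We write $\Q[X]$ for the integral of $X$.

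\begin{lemma}
\label{lem:finite}
For all $L,t\geq0$, we have
$\lim_{k\to\infty}\Q_L(\exists j>k:R_j+\min\Gamma_j\leq t)=0$. Consequently,
$\Q$-almost everywhere, on each half-line $(-\infty,t]$ the measure $\calE$ coincides
with $\calE_k$ for large $k$. In particular $\calE\in\calN$.
\end{lemma}

\begin{proof}
By \eqref{eqn:meanGamma} and Markov's inequality, given $\calG_{j-1}$ and
$(\Delta_j,\Xi_j)$, the event $\{R_j+\min\Gamma_j\leq t\}$ has probability at most
$\min(1,e^{t+\zeta_j-R_{j-1}})$. Therefore
\[
  \sum_{j\geq1}\Q_L(R_j+\min\Gamma_j\leq t)\leq Ce^{t+L}\eta_+(L)<\infty.\qedhere
\]
\end{proof}

\section{Convergence of the marked extremal process}
\label{sec:cv}

We can now describe the limit. For $\rho\in\calN$, let $w(\rho)=1/\rho(\{0\})$ if
$\min\rho=0$, and $w(\rho)=0$ otherwise. The weights $w(\rho_u)$, $|u|=n$, share a unit
mass between the particles located at $M_n$. We set
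\begin{equation}
  \label{eqn:decoration}
  c_*=\kappa\,\Q[w(\calE)]\qquad\text{and}\qquad
  \calD(\cdot)=\frac{\Q[w(\calE);\,\calE\in\cdot\,]}{\Q[w(\calE)]}.
\end{equation}
We will see that $0<c_*<\infty$, so $\calD$ is the law of a point measure $D$ with
$\min D=0$.

On $\calS$ and given the branching random walk, take three independent families: the
atoms $(\xi_i)$ of a Poisson process with intensity $c_*e^ydy$, i.i.d.\ marks
$(u^{(i)})$ with law $\nu/Z_\infty$, and i.i.d.\ copies $(D_i)$ of $D$. Define
\[
  \mu_\infty=\sum_{i\geq1}\delta_{u^{(i)}}\otimes\theta_{\xi_i-\log Z_\infty}D_i
\]
on $\calS$, and $\mu_\infty=0$ otherwise. Conditionally, the points
$(u^{(i)},\xi_i-\log Z_\infty)$ form a Poisson process with intensity
$c_*\,\nu\otimes e^ydy$.

\begin{theorem}
\label{thm:main}
For a non-lattice branching random walk satisfying \eqref{eqn:boundary},
\eqref{eqn:variance} and \eqref{eqn:integrability}, the pair $(\mu_n,Z_n)$ converges
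in law to $(\mu_\infty,Z_\infty)$ under $\P(\cdot\,|\,\calS)$, for the vague topology
on measures on $\Ubar\times\R$.
\end{theorem}

The theorem follows from an estimate on the process started from a high position.
For $f:\R\to\R_+$, we write
\[
  U_n(x,f)=\E_x\big(1-e^{-\gamma_n(f)}\big)\qquad\text{and}\qquad
  \Lambda(f)=c_*\int_\R e^y\,\E\big(1-e^{-\theta_yD(f)}\big)\,dy.
\]

\begin{proposition}
\label{prop:tail}
We have $0<c_*<\infty$. If $f:\R\to\R_+$ is non-increasing and vanishes on some
half-line $(b,\infty)$, then $\sup_nU_n(x,f)=O(xe^{-x})$ as $x\to\infty$, and
\[
  \lim_{x\to\infty}\limsup_{n\to\infty}\Big|\frac{e^x}{x}U_n(x,f)-\Lambda(f)\Big|=0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=\sum_{i=1}^r\lambda_i\mathbf 1_{B(v^i)\times(-\infty,b_i]}$ with
$\lambda_i\geq0$. The sections $f_u=f(u,\cdot)$ form a finite family of functions to
which Proposition~\ref{prop:tail} applies, and $u\mapsto\Lambda(f_u)$ is continuous on
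$\Ubar$. The exponential formula for Poisson processes gives
\[
  \E\big(e^{-\mu_\infty(f)}\,\big|\,V\big)=e^{-K},\qquad\text{where }K=\int\Lambda(f_u)\,\nu(du).
\]

Let $\calF_k$ be generated by the first $k$ generations. For
$n>k\geq\max_i|v^i|$, the branching property yields
\[
  \log\E\big(e^{-\mu_n(f)}\,\big|\,\calF_k\big)
  =\sum_{|v|=k}\log\big(1-U_{n-k}(V(v)-d_n,f_v)\big),
\]
where $d_n=m_n-m_{n-k}\to0$ as $n\to\infty$. Fix $\epsilon>0$. Since $U_n(x,f_v)$ is
monotone in $x$, Proposition~\ref{prop:tail} provides $x_0$, independent of $k$ and
$v$, such that for $x\geq x_0$,
\[
  \limsup_{n\to\infty}\big|\log\big(1-U_{n-k}(x-d_n,f_v)\big)+\Lambda(f_v)xe^{-x}\big|
  \leq\epsilon xe^{-x},
\]
and such that the logarithm is $O(xe^{-x})$ uniformly once $d_n\leq1$. This domination
allows us to sum over $v$. On $\{M_k\geq x_0\}$, we obtain
\[
  \limsup_{n\to\infty}\Big|\log\E\big(e^{-\mu_n(f)}\,\big|\,\calF_k\big)
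  +\int\Lambda(f_u)\,\nu_k(du)\Big|\leq\epsilon Z_k.
\]
By Fact~\ref{fct:martingales} and \eqref{eqn:critical}, it follows that
\[
  \lim_{k\to\infty}\limsup_{n\to\infty}
  \big|\E\big(e^{-\mu_n(f)}\,\big|\,\calF_k\big)-e^{-K}\big|=0\quad\text{a.s.}
\]
Hence $\E(Xe^{-\mu_n(f)})\to\E(Xe^{-\mu_\infty(f)})$ for every bounded $X$ that is
measurable with respect to some $\calF_j$ and, by approximation in $L^1$, for every
bounded function $X$ of the branching random walk.

Take $X=\mathbf 1_\calS e^{-\lambda Z_\infty}$ with $\lambda\geq0$. We find that under
$\P(\cdot\,|\,\calS)$ the variables $\mu_n(B(v)\times(-\infty,b])$ converge in law to
their analogues for $\mu_\infty$, jointly with one another and with $Z_\infty$. A
continuous function $g$ with compact support in $\Ubar\times(-\infty,a]$ is a uniform
limit of linear combinations of indicators of such sets with $b\leq a$, and the
sequence $\mu_n(\Ubar\times(-\infty,a])$ is tight. So $(\mu_n(g),Z_\infty)$ converges in
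law to $(\mu_\infty(g),Z_\infty)$ for every such $g$. This characterizes convergence in
law for the vague topology, and $Z_n\to Z_\infty$ a.s., which ends the proof.
\end{proof}

\begin{remark}
The proof gives the convergence of $\gamma_n$ and of $\gamma_n((-\infty,b])$, hence the
theorems of Madaule and A\"id\'ekon. In~\cite{Mal16}, $\mu_\infty$ is built from the
constant and the decoration supplied by Madaule's theorem instead of
\eqref{eqn:decoration}. The two constructions have the same law: it depends on
$(c_*,\calD)$ only through $\Lambda$, which is determined by the limit law of
$(\gamma_n,Z_n)$.
\end{remark}

\section{The branching random walk started from a high position}
\label{sec:tail}

In this section we prove Proposition~\ref{prop:tail}. Given $n\geq1$, we put
$p=\lfloor n/2\rfloor$ and $q=n-p$. A particle $u$ of generation $n$ is \emph{low} if
$V(u)\leq m_n$. For an integer $L\geq0$, a low particle is \emph{$L$-good} if
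\begin{equation}
  \label{eqn:good}
  V(u_i)\geq0\ \text{ for }i\leq p\qquad\text{and}\qquad
  V(u_i)\geq m_n-L\ \text{ for }p\leq i\leq n,
\end{equation}
and \emph{$L$-bad} otherwise. We first check that bad particles are rare.

\begin{lemma}
\label{lem:barrier}
For all $n\geq1$ and $L\geq0$,
\begin{align}
  \P_x(\text{some particle is $L$-bad})&\leq e^{-x}+C(1+x)e^{-x-L/5}&&(x\geq0),\label{eqn:bad}\\
  \P_x(M_n\leq m_n)&\leq C(1+x_+)e^{-x}&&(x\in\R).\label{eqn:upper}
\end{align}
\end{lemma}

\begin{proof}
We may assume $x\geq0$. By the maximal inequality for $(W_k)$, some particle visits
$(-\infty,0)$ with probability at most $e^{-x}$. Let $F_L$ be the event that some low
particle $u$ has a non-negative trajectory and satisfies
$\min_{p\leq i\leq n}V(u_i)\leq m_n-L$. The last condition is automatic when $L=0$, so
both claims follow once we show $\P_x(F_L)\leq C(1+x)e^{-x-L/5}$.

On $F_L$, let $v=u_k$ achieve this minimum. Then $V(v)\in[m_n-\ell-1,m_n-\ell]$ for an
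integer $\ell\geq L$. Fix $k$ and $\ell$. Consider the particles $v$ of generation $k$
that lie in this interval, have a non-negative trajectory and satisfy
$V(v)=\min_{p\leq i\leq k}V(v_i)$. By \eqref{eqn:spine} and \eqref{eqn:twoEnds}, their
mean number is at most
\[
  C(1+x)e^{-x-\ell}\sqrt{n/(1+k-p)}.
\]
On $F_L$, moreover, $v$ has a line of descent that stays in $[V(v),\infty)$ and ends at
time $n$ in $[V(v),V(v)+\ell+1]$. By \eqref{eqn:spine} and \eqref{eqn:ballot}, this has
conditional probability at most $C(1+\ell)e^\ell(1+n-k)^{-3/2}$. Bounding this
probability by its power $3/4$, we get
\[
  \P_x(F_L)\leq C(1+x)e^{-x}\sum_{\ell\geq L}(1+\ell)e^{-\ell/4}
  \sum_{k=p}^n\sqrt{\frac{n}{1+k-p}}\,(1+n-k)^{-9/8}.
\]
In the last sum, the terms with $k\geq3n/4$ contribute $O(1)$ and the others
$O(n^{-1/8})$. The sum over $\ell$ is $O(e^{-L/5})$.
\end{proof}

The next lemma is the main computation of the article.

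\begin{lemma}
\label{lem:main}
Let $G:(-\infty,0]\times\calN\to[0,1]$ be measurable. Assume that $G(y,\rho)$ is
monotone in $y$, that it depends on $\rho$ only through its restriction to
$(-\infty,-y]$, and that one always has
\[
  G_n:=\sum_{u\text{ low}}G(V(u)-m_n,\rho_u)\leq1.
\]
Then $J(G):=\kappa\int_{-\infty}^0e^y\,\Q[G(y,\calE)]\,dy$ is finite, and
\[
  \lim_{x\to\infty}\limsup_{n\to\infty}\Big|\frac{e^x}{x}\E_x(G_n)-J(G)\Big|=0.
\]
\end{lemma}

\begin{proof}
Fix $x\geq0$ and an integer $L\geq1$, and realize $S$ as in \eqref{eqn:spine}. Let
$Y=S_n-m_n$, and let $H$ be the event that $Y\leq0$ and that the path $(S_i)$ satisfies
\eqref{eqn:good}. On $H$ we have $-L\leq Y\leq0$ and $\uR_q\geq-L$. We set
\[
  I_{n,k}=n^{3/2}\,\E\big(e^YG(Y,\calE_k);\,H\big).
\]
By \eqref{eqn:spine}, $e^{-x}I_{n,n}$ is the mean contribution of the $L$-good particles
to $G_n$. As $G_n\leq1$, \eqref{eqn:bad} gives
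\begin{equation}
  \label{eqn:goodPart}
  0\leq e^x\E_x(G_n)-I_{n,n}\leq1+C(1+x)e^{-L/5}.
\end{equation}
Let $A_j=\{S_{n-j}+\min\Gamma_j\leq m_n\}=\{R_j+\min\Gamma_j\leq-Y\}$. If none of
$A_{k+1},\ldots,A_n$ occurs, then $\calE_n$ and $\calE_k$ agree on $(-\infty,-Y]$. Thus
\begin{equation}
  \label{eqn:difference}
  |I_{n,n}-I_{n,k}|\leq n^{3/2}\,\P\big(H\cap(A_{k+1}\cup\dots\cup A_n)\big).
\end{equation}
We bound the contribution of each half of the spine by integrating out the other half,
then we compute the limit of $I_{n,k}$.

\medskip\noindent\emph{The half near the root.}
Let $q<j\leq n$ and $i=n-j+1\leq p$. Given the triples of index larger than $q$, the
bound \eqref{eqn:ballot} applied to the last $q$ steps of $S$ shows that $H$ has
probability at most $C_Ln^{-3/2}h(S_p)\ind{\uS_p\geq0}$. The event $A_j$ and the path
$(S_0,\ldots,S_i)$ depend only on the triples of index at least $j$. The martingale
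property in Fact~\ref{fct:harmonic} therefore gives
\[
  n^{3/2}\,\P(H\cap A_j)\leq C_L\,\E\big(h(S_i);\ \uS_i\geq0,\ A_j\big).
\]
Since $j-1\geq n/2$, we have $m_n\leq m_{j-1}+2$. By \eqref{eqn:upper}, on
$\{S_{i-1}\geq0\}$,
\[
  \P(A_j\,|\,S,\Xi_j)\leq C\int(1+S_{i-1}+z_+)e^{-S_{i-1}-z}\,\Xi_j(dz)
  \leq Ce^{\zeta_j-S_{i-1}/2}.
\]
This probability is also at most $1$. Summing over $j$, we recognize the series of
Lemma~\ref{lem:series}:
\begin{equation}
  \label{eqn:root}
  n^{3/2}\,\P\big(H\cap(A_{q+1}\cup\dots\cup A_n)\big)\leq C_L\,\eta_-(x).
\end{equation}

\medskip\noindent\emph{The half near the tip.}
On $H$ we have $\uS_p\geq0$ and $S_p\in[m_n+R_q-L,m_n+R_q]$. By \eqref{eqn:ballot}
applied to the first $p$ steps of $S$,
\[
  n^{3/2}\,\P(H\,|\,\calG_q)\leq C_L(1+x)\big(\hat h(L+R_q)+m_n\big)\ind{\uR_q\geq-L}.
\]
Moreover $H\cap A_j\subset\{R_j+\min\Gamma_j\leq L\}$, and the latter event belongs to
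$\calG_q$ if $j\leq q$. By the definition of $\Q_L$ and Fact~\ref{fct:harmonic},
\begin{multline}
  \label{eqn:tip}
  n^{3/2}\,\P\big(H\cap(A_{k+1}\cup\dots\cup A_q)\big)\\
  \leq C_L(1+x)\Big(\Q_L(\exists j>k:R_j+\min\Gamma_j\leq L)+m_nn^{-1/2}\Big).
\end{multline}
By Lemma~\ref{lem:finite}, this tends to $0$ as $n\to\infty$ and then $k\to\infty$.

\medskip\noindent\emph{The last $k$ generations.}
Fix $k$, and take $n\geq4k$ with $m_n\geq L$. Let $H'$ be the event that $S$ satisfies
the constraints \eqref{eqn:good} up to time $n-k$, and let $Y'=S_{n-k}-m_n+L$. The pair
$(H',Y')$ is independent of $\calG_k$, and
\[
  Y=Y'-L-R_k,\qquad H=H'\cap\{-L-\uR_k\leq Y\leq0\}.
\]
By Fact~\ref{fct:local}, the measure $n^{3/2}\P(H',Y'\in dt)$ converges vaguely on $\R_+$
to $\kappa h(x)\hat h(t)dt$. Given $\calG_k$, we integrate against this measure a
function that is bounded by $1$, has at most countably many discontinuities, and
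vanishes outside $[R_k,R_k+L]$. So the integrals converge. By \eqref{eqn:twoEnds} they
are bounded by $C_L(1+x)(1+|R_k|)$, and dominated convergence gives
\begin{align*}
  \lim_{n\to\infty}I_{n,k}
  &=\kappa h(x)\int_{-L}^0e^y\,\E\big(\hat h(L+y+R_k)G(y,\calE_k);\ \uR_k\geq-L-y\big)\,dy\\
  &=\kappa h(x)\int_{-L}^0e^y\,\Q_{L+y}[G(y,\calE_k)]\,dy.
\end{align*}
By Lemma~\ref{lem:finite}, as $k\to\infty$ this tends to $h(x)J_L$, where
\[
  J_L=\kappa\int_{-L}^0e^y\,\Q_{L+y}[G(y,\calE)]\,dy.
\]

\medskip\noindent\emph{Conclusion.}
Combining this limit with \eqref{eqn:goodPart}--\eqref{eqn:tip}, we obtain
\[
  \limsup_{n\to\infty}\big|e^x\E_x(G_n)-h(x)J_L\big|\leq1+C(1+x)e^{-L/5}+C_L\,\eta_-(x).
\]
Since $h(x)\sim x$ and $\eta_-(x)=o(x)$, this yields
\[
  \limsup_{x\to\infty}\limsup_{n\to\infty}\Big|\frac{e^x}{x}\E_x(G_n)-J_L\Big|\leq Ce^{-L/5}.
\]
As $G_n\leq\ind{M_n\leq m_n}$, we deduce from \eqref{eqn:upper} that $(J_L)$ is bounded.
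It increases to $J(G)$ by monotone convergence, and it remains to let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
We apply Lemma~\ref{lem:main} to three functions.

For $G(y,\rho)=w(\rho)$, we have $G_n=\ind{M_n\leq m_n}$ and $J(G)=c_*$. Hence
$c_*<\infty$.

For $G(y,\rho)=2^{-\rho((-\infty,0])}$, the $r$th lowest particle contributes at most
$2^{-r}$, so $G_n\leq\ind{M_n\leq m_n}$. Comparing with the previous case, we get
\[
  c_*\geq\kappa\,\Q\big[2^{-\calE((-\infty,0])}\big],
\]
which is positive by Lemma~\ref{lem:finite}.

Finally, let $f$ be as in the statement. We may assume $b=0$, because
$U_n(x,f)=U_n(x-b,f(\cdot+b))$ and $\Lambda(f)=e^b\Lambda(f(\cdot+b))$. The uniform bound
then follows from \eqref{eqn:upper}. For
$G(y,\rho)=w(\rho)(1-e^{-\theta_y\rho(f)})$, we have $G_n=1-e^{-\gamma_n(f)}$, and
$J(G)=\Lambda(f)$ by \eqref{eqn:decoration}. This is the required limit.
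\end{proof}

\appendix

\section{Some random walk bounds}

We include for completeness the classical arguments behind the bounds of
Section~\ref{sec:objects}.

\begin{lemma}
\label{lem:walk}
A centred random walk with finite positive variance satisfies \eqref{eqn:twoEnds},
\eqref{eqn:ballot} and \eqref{eqn:green}.
\end{lemma}

\begin{proof}
On the event in \eqref{eqn:twoEnds}, the walk is non-negative during its first
$\lfloor k/3\rfloor$ steps, and the reversed walk $(S_{k-i}-S_k)_i$ is at least $-y$
during its first $\lfloor j/3\rfloor$ steps. These two events are independent. By
Fact~\ref{fct:harmonic}, their probabilities are at most $C(1+x)(1+k)^{-1/2}$ and
$C(1+y)(1+j)^{-1/2}$. Given all these steps, the sum of the remaining ones, which number
at least $k/3$, must fall in a prescribed unit interval. By the usual bound on the
concentration function, this has probability at most $C(1+k)^{-1/2}$. This proves
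\eqref{eqn:twoEnds}, and \eqref{eqn:ballot} is the case $j=k$, $y=1+z_+$.

Cutting the path at the last time it reaches its minimum, we write the sum in
\eqref{eqn:green} as
\[
  \int_{[-x,0]}\pi^+\big([z-x-a,z+1-x-a]\big)\,\pi^-(da).
\]
Here $\pi^-$ is the renewal measure of the weak descending ladder heights, and
$\pi^+=\sum_{r\geq0}\P_0(S_1>0,\ldots,S_r>0,S_r\in\cdot)$ is, by time reversal, that of
the strict ascending ladder heights. Renewal measures are uniformly bounded on unit
intervals, and the integrand vanishes unless $a\leq z+1-x$. So a bounded function is
integrated over an interval of length at most $\min(x,1+z_+)$, which gives
\eqref{eqn:green}.
\end{proof}

\end{document}
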